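# Existence, Indeterminacy, and Time Inconsistency in Symmetric Stochastic Differential Games with Controlled Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetric stochastic differential games with a common state, in which the players control the drift and contribute additively to a uniformly elliptic diffusion matrix. We prove that every such game has an exact symmetric Markov equilibrium, for any number of players, in any dimension and on any horizon. No minimax selector is assumed, and the Hamilton–Jacobi–Bellman (HJB) equation need not be parabolic. The equilibrium is pure in convex games and mixed in general. The result covers present-biased players, and preferences that change at finitely many dates. It rests on an existence theorem for fully nonlinear equations without ellipticity. When the static Hamiltonian game has a unique symmetric payoff, uniformly continuous in the gradient and Hessian, we also determine the closure of the set of Sobolev equilibrium values. There is either one such value function or there are infinitely many. The second case occurs even when the HJB system is strongly parabolic along a global smooth solution.

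## 1. Introduction

Our subject is the terminal value problem

$$
V_s+G(s,y,DV,D^2V)=0\quad\text{in }[0,T)\times\mathbb R^d,\qquad V(T,\cdot)=g, \tag{1}
$$

where $G$ need not be monotone in $D^2V$ and may be multivalued. Problem (1) describes the symmetric Markov equilibria of a stochastic differential game (SDG). The value of $G$ is the payoff at a symmetric Nash point of the static game whose costs are the players' Hamiltonians.

The existence theory for Markov equilibria of nonzero-sum SDGs largely assumes that the diffusion is uncontrolled, together with a minimax or separability condition [2, 5, 10, 12]. With controlled diffusion, equilibrium payoffs can be supported by history-dependent threats [6], and there are results for stationary games in one dimension [4, 13]. Time inconsistency (TIC) adds a game among each player's successive selves [3, 30].

Lei and Pun [23] formulated TIC SDGs with controlled diffusion. Assuming a regular Nash selector and strong ellipticity, they proved classical well-posedness for short times. Their general global result with controlled diffusion is conditional on an a priori estimate. Lü, Ma and Wang [24] recently obtained global well-posedness for one controller with smooth dependence on the initial time. For several players we know of no general global existence theorem.

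The obstacle appears already in the simplest games. Suppose that each of $m$ players pays $c$ for her own action and $k$ for each opponent's action. Let $\ell(\alpha)$ be one player's contribution to the generator applied to $V$, and let $\phi$ minimize $\ell+c$. Then

$$
G=m\min_\alpha\,[\ell(\alpha)+c(\alpha)]+(m-1)(k-c)(\phi).
$$

The first term is a Bellman operator. The second is bounded, but it depends on $D^2V$ through $\phi$, with no sign. Thus (1) can be backward parabolic for some Hessians. Schauder theory and viscosity theory then fail, and regularization yields only weak limits.

Our proof uses the failure of monotonicity, in three steps.

1. We solve a monotone equation that agrees with (1) except on an open set of jets where monotonicity fails.
2. We show that the solution is regular near almost every point where its jet lies in that set.
3. We add oscillations there until (1) holds exactly.

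Solving a monotone equation and then oscillating is the strategy of Kim and Yan [17] for forward–backward diffusions, a subject that goes back to Höllig [16]. The Baire category argument follows [8, 18]. Step 2 adapts Savin's method [26, 29], applied at points of twice differentiability as in [1]. Monotone envelopes of nonelliptic equations appear in [15]. Krylov [21] obtained Sobolev solutions for elliptic and parabolic operators close to a Bellman operator at infinity. We remove ellipticity from such an existence statement, and even the requirement that the equation be a graph.

Our results have three limits. They concern symmetric games with a common state. The strategies are Borel, and the state equation is solved weakly. Finally, we treat present bias and piecewise constant dependence on the initial time, but not the general smooth dependence of [23].

The paper is organized as follows.

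- **Section 2 (game)** defines equilibria and reduces them to a differential inclusion.
- **Section 3 (equation)** solves the inclusion and describes its solution set.
- **Section 4 (game and equation)** gives the existence theorems and two examples.
- **Section 5** concludes. All proofs are in Appendix A.

## 2. Symmetric Nonzero-Sum Time-Inconsistent Stochastic Differential Games

Fix $T>0$ and $d,m\ge1$. Each of $m$ players chooses actions in a nonempty compact convex metrizable subset $A$ of a locally convex space. Under the profile $\boldsymbol\alpha=(\alpha^1,\dots,\alpha^m)$ the state follows

$$
dX_r=b(r,X_r,\boldsymbol\alpha_r)\,dr+\sqrt{2a(r,X_r,\boldsymbol\alpha_r)}\,dW_r,\qquad X_s=y\in\mathbb R^d, \tag{2}
$$

where $a$ and $b$ are symmetric in $\boldsymbol\alpha$. Player $i$ has terminal cost $g$ and two running costs, $h_0$ and $h$. These are functions of $(r,X_r,\alpha^i,\boldsymbol\alpha^{-i})$, symmetric in $\boldsymbol\alpha^{-i}$. The functions $g,h_0,h$ are the same for all players. The self whose present is $[s,s+\varepsilon)$ pays

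$$
J_\varepsilon=\mathbb E\Big[\int_s^{s+\varepsilon}h_0\,dr+\int_{s+\varepsilon}^Th\,dr+g(X_T)\Big].
$$

The case $h_0=h$ is the classical time-consistent game. The case $h_0=h/\beta$ with $0<\beta<1$ is quasi-hyperbolic discounting in the form of Harris and Laibson [14].

Write $z=(s,y,p)$ and $a:M=\operatorname{tr}(aM)$. Let

$$
\mathcal H(z,M;\alpha',\alpha)=a:M+b\cdot p+h,
$$

evaluated at the profile in which one player uses $\alpha'$ and all the others use $\alpha$. Define $\mathcal H_0$ in the same way with $h_0$.

**Assumption 1.**

1. The functions $a,b,h,h_0$ are bounded and continuous, and $g$ is bounded and uniformly continuous.
2. We have $a(s,y,\boldsymbol\alpha)=\frac1m\sum_i\hat a(s,y,\alpha^i)$, where $\lambda I\le\hat a\le\Lambda I$ with $\lambda>0$. The function $\hat a$ is uniformly continuous in $(s,y)$, uniformly in the action.
3. The minimizers of $\alpha'\mapsto\mathcal H_0(z,M;\alpha',\alpha)$ always form a convex set.

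The additive form in (2) arises when players load on independent noises. It is no restriction if $m=1$ or if the diffusion is uncontrolled. Condition (3) holds if $a,b$ are affine and $h_0$ is convex in the player's own action. It always holds for mixed actions, that is, when $A$ is the set of probability measures on a compact metric space and the coefficients are averaged.

### 2.1 Time-Consistent Nash Equilibrium Point

**Definition 1.** A Borel map $\bar\alpha:[0,T)\times\mathbb R^d\to A$ is a symmetric *time-consistent Nash equilibrium* (TC-NE) with value $V$ if the following hold.

**(a)** When all players use $\bar\alpha$, equation (2) has a weak solution from each $(s,y)$, and every weak solution satisfies $\mathbb E[\int_s^Th\,dr+g(X_T)]=V(s,y)$.

**(b)** For almost every $(s,y)$,
$$
\liminf_{\varepsilon\downarrow0}\ \varepsilon^{-1}\inf\big(J_\varepsilon^{\rm dev}-J_\varepsilon^{\rm eq}\big)\ge0 .
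$$
Here $J^{\rm eq}_\varepsilon$ ranges over the weak solutions in (a). The cost $J^{\rm dev}_\varepsilon$ ranges over all weak solutions in which one player uses an arbitrary progressively measurable action on $[s,s+\varepsilon)$ and returns to $\bar\alpha$ afterwards.

When $h_0=h$, we call $\bar\alpha$ *Markov perfect* if, from every $(s,y)$, no unilateral deviation on $[s,T]$ costs less than $V(s,y)$ in any weak solution.

### 2.2 The Relation between the HJB Inclusion and the Game

Let $\mathcal W$ be the set of bounded continuous functions on $[0,T]\times\mathbb R^d$ that equal $g$ at time $T$ and lie in $W^{1,2}_{\ell,\rm loc}([0,T)\times\mathbb R^d)$ for every $\ell<\infty$. For such a function put

$$
\Xi u=(u_s,D^2u),\qquad ju=(s,y,Du,\Xi u).
$$

We call $ju$ the *jet* of $u$. It takes values in the space $\mathcal J$ of points $j=(z,\Xi)$, where $\Xi=(q,M)$ with $q$ real and $M$ symmetric.

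Let $N(z,M)$ be the set of $\alpha\in A$ that minimize $\mathcal H_0(z,M;\cdot,\alpha)$. These are the symmetric Nash points of the static game. Set

$$
K_{\rm game}=\{(z,q,M):\ q+\mathcal H(z,M;\alpha,\alpha)=0\ \text{ for some }\alpha\in N(z,M)\}.
$$

**Proposition 1.** *A function $V\in\mathcal W$ is the value of a symmetric TC-NE if and only if $jV\in K_{\rm game}$ almost everywhere. If $h_0=h$, the equilibrium can then be chosen Markov perfect.*

## 3. Solvability of Fully Nonlinear Equations without Parabolicity

### 3.1 Notation and Known Estimates

We identify $\Xi=(q,M)$ with the block diagonal matrix $\operatorname{diag}(q,M)$, with its usual order and operator norm, and write $\mathbf 1=(1,I)$. Fix $C_0>0$ and put

$$
B(s,y,M)=\min_{\alpha\in A}\hat a(s,y,\alpha):M,\qquad \mathcal L(j)=q+B(s,y,M),\qquad \Theta=C_0(1+|p|).
$$

The set $\{|\mathcal L|\le\Theta\}\subset\mathcal J$ is called the *strip*. For $X=(s,y)$ let $Q_r(X)=[s,s+r^2]\times\bar B_r(y)$.

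A *paraboloid* is a polynomial $P$ with $\Xi P$ constant. It *touches $u$ from above* at $X$ if $P(X)=u(X)$ and $P\ge u$ on some $Q_r(X)$. Touching from below is defined similarly. Let $\mathcal F(v,j)$ be continuous and nondecreasing in $\Xi$. We call $u$ a *viscosity solution* of $\mathcal F=0$ if $\mathcal F(u(X),jP(X))\ge0$ whenever $P$ touches from above, and $\le0$ whenever $P$ touches from below.

We use the following known facts.

**(F1)** For each Borel $\theta$ with $|\theta|\le2$, the equation $\mathcal L(ju)=\theta\,\Theta(Du)$ has exactly one solution $S(\theta)\in\mathcal W$. The set $\mathcal B$ of these solutions is uniformly bounded and equicontinuous. It is bounded in $W^{1,2}_\ell$ on compact subsets of $[0,T)\times\mathbb R^d$, for each $\ell<\infty$. If $\theta_k\to\theta$ pointwise, then $S(\theta_k)\to S(\theta)$ locally uniformly. This is the Sobolev theory of Bellman equations [7, 9, 28], combined with barriers and the maximum principle.

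**(F2)** Each $u\in\mathcal W$ has, at almost every point, a second-order parabolic Taylor expansion whose coefficients are its weak derivatives [7]. Moreover, $Du$ is locally $\frac12$-Hölder in the parabolic distance.

**(F3)** Let $\zeta\in W^{1,2}_\ell(Q_r(X))$, $\ell>d+2$, attain its maximum at $X$. Then for each $\varepsilon>0$, the inequalities $|D\zeta|\le\varepsilon$ and $\Xi\zeta\le\varepsilon\mathbf 1$ hold on a subset of $Q_\varepsilon(X)$ of positive measure. This is the parabolic Bony principle [27].

**(F4)** Strong solutions of $\zeta_s+\mathsf A:D^2\zeta=f$ in $Q_1$, with $\mathsf A$ measurable and uniformly elliptic, have a Hölder norm on $Q_{1/2}$ bounded by $C(\|\zeta\|_\infty+\|f\|_\infty)$ [22].

By (F2) and (F3), a function in $\mathcal W$ is a viscosity solution of $\mathcal F=0$ if and only if it satisfies the equation almost everywhere. The same holds for each one-sided inequality. Note also that $\mathcal B$ contains every $u\in\mathcal W$ whose jets lie in the strip almost everywhere, and that locally uniform limits of elements of $\mathcal B$ lie in $\mathcal W$.

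### 3.2 Monotone Equations

The first step needs neither strict ellipticity nor a comparison principle.

**Proposition 2.** *Let $\mathcal F(v,j)$ be continuous and nondecreasing in $\Xi$. Suppose $\mathcal F\ge0$ where $\mathcal L>\Theta$, and $\mathcal F\le0$ where $\mathcal L<-\Theta$. Then $\mathcal F=0$ has a viscosity solution in $\mathcal W$.*

### 3.3 Nonmonotone Equations

**Definition 2.** A closed subset $K$ of the strip is *separating* if every continuous path in $\mathcal J$ from $\{\mathcal L>\Theta\}$ to $\{\mathcal L<-\Theta\}$ meets $K$.

Given such a set, let $\mathcal U^+$ be the union of the components of $\mathcal J\setminus K$ that meet $\{\mathcal L>\Theta\}$. Let $\mathcal U^-$ be the union of the other components. Both sets are open, and $\mathcal U^-\supset\{\mathcal L<-\Theta\}$. Define the open sets

$$
\mathcal V^\pm=\{(z,\Xi\pm E):(z,\Xi)\in\mathcal U^\pm,\ E\ge0\},\qquad \mathcal O=\mathcal V^+\cap\mathcal V^- .
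$$

The set $\mathcal O$ records where monotonicity fails. Since $\mathcal L$ is increasing in $\Xi$, we have $\mathcal V^+\subset\{\mathcal L\ge-\Theta\}$ and $\mathcal V^-\subset\{\mathcal L\le\Theta\}$. Hence $\mathcal O$ lies in the strip.

**Lemma 1.** *There are smooth functions $\Psi^\pm\ge0$ on $\mathcal J$ with $\{\Psi^\pm>0\}=\mathcal V^\pm$, such that $\pm D_\Xi\Psi^\pm$ is positive definite on $\mathcal V^\pm$.*

For a smooth function $\vartheta(s,y,v)$, set

$$
\mathcal F_\vartheta=e^{\vartheta}\Psi^+-e^{-\vartheta}\Psi^- . \tag{3}
$$

This operator satisfies the hypotheses of Proposition 2. At a zero of $\mathcal F_\vartheta$, the functions $\Psi^\pm$ are either both positive or both zero. In the first case the jet lies in $\mathcal O$, and $D_\Xi\mathcal F_\vartheta>0$ there. In the second case it lies outside $\mathcal U^+\cup\mathcal U^-$, hence in $K$.

**Lemma 2.** *Let $u\in\mathcal W$ solve $\mathcal F_\vartheta=0$. For almost every $X_0$ with $ju(X_0)\in\mathcal O$, the function $ju$ is essentially continuous at $X_0$. That is, for each $\varepsilon>0$ we have $|ju-ju(X_0)|\le\varepsilon$ almost everywhere in some neighborhood of $X_0$.*

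**Proposition 3.** *Every solution $u\in\mathcal W$ of $\mathcal F_\vartheta=0$ is a uniform limit of functions $V\in\mathcal W$ with $jV\in K$ almost everywhere.*

Propositions 2 and 3, with $\vartheta=0$, give our main analytic result.

**Theorem 1.** *For every separating set $K$ and every bounded uniformly continuous $g$, there is $V\in\mathcal W$ with $jV\in K$ almost everywhere. In particular, (1) has a solution in $\mathcal W$ for every continuous $G$ with $|G-B|\le\Theta$.*

### 3.4 The Set of All Solutions

Let $G$ be continuous with $|G-B|\le\Theta$. Its monotone envelopes are

$$
G^+(z,M)=\sup_{M'\le M}G(z,M'),\qquad G^-(z,M)=\inf_{M'\ge M}G(z,M').
$$

Let $\mathcal E$ be the set of $V\in\mathcal W$ that solve (1) almost everywhere. Let $\mathcal R$ be the set of $V\in\mathcal W$ with

$$
V_s+G^-(s,y,DV,D^2V)\ \le\ 0\ \le\ V_s+G^+(s,y,DV,D^2V)\qquad\text{a.e.}
$$

**Theorem 2.** *Suppose in addition that $G$ is uniformly continuous in $(p,M)$, uniformly in $(s,y)$.*

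1. *The closure of $\mathcal E$ under locally uniform convergence is $\mathcal R$.*
2. *Each equation $V_s+G^\pm=0$ has a unique solution $V^\pm\in\mathcal W$. For every $X$, the set $\{V(X):V\in\mathcal E\}$ is a dense subset of $[V^-(X),V^+(X)]$.*
3. *A solution $V\in\mathcal E$ is the only one if and only if $G^-=G^+$ almost everywhere along its jets. Otherwise $\mathcal E$ is infinite.*

Thus ellipticity near the Hessians of a solution does not give uniqueness. What is needed is that $G(z,M')\le G(z,D^2V)\le G(z,M'')$ for all $M'\le D^2V\le M''$, however distant these matrices are.

## 4. Global Existence of Equilibria and Examples

**Lemma 3.** *Under Assumption 1, the set $K_{\rm game}$ is separating for a suitable $C_0$.*

Combining this with Proposition 1 and Theorems 1 and 2 gives our main result.

**Theorem 3.** *Let Assumption 1 hold, with $m$, $d$ and $T$ arbitrary.*

1. *The game has a symmetric TC-NE with value in $\mathcal W$. If $h_0=h$, it has a symmetric Markov perfect equilibrium.*
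2. *Suppose that $\mathcal H(z,M;\alpha,\alpha)$ takes a single value $G(z,M)$ on $N(z,M)$, and that $G$ is uniformly continuous in $(p,M)$, uniformly in $(s,y)$. Then the symmetric TC-NE values in $\mathcal W$ form the set $\mathcal E$ described in Theorem 2.*

No selector of $N$ is assumed, and the set of Nash payoffs need not be convex. This contrasts with general discrete-time stochastic games, where stationary Markov equilibria can fail to exist [25].

We next let preferences depend on the initial time, as in the partition games of Yong [30]. Fix $0=t_0<\dots<t_n=T$. The selves living in $[t_k,t_{k+1})$ evaluate the whole future with costs $(h^k,g^k)$.

**Theorem 4.** *Suppose that Assumption 1 holds for each $k$, with $h_0=h=h^k$ and $g=g^k$. Then there are a Borel strategy $\bar\alpha$ and a Markov family of weak solutions of (2) under $\bar\alpha$ with the following property. From every $(s,y)$ with $s\in[t_k,t_{k+1})$, no unilateral deviation on $[s,t_{k+1})$, followed by that family, lowers $\mathbb E[\int_s^Th^k\,dr+g^k(X_T)]$.*

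### 4.1 A Smooth Equilibrium That Is Not the Only One

Take $d=1$, $m=2$, $A=[0,1]$, $b=0$, $g=0$, and

$$
a=\tfrac14+\alpha^1+\alpha^2,\qquad h_0=h=\tfrac12(\alpha^i-\tfrac12)^2+\alpha^{-i}.
$$

Each player is harmed by the variance that the other creates. The best response is the projection of $\frac12-M$ onto $[0,1]$, so

$$
G(M)=\begin{cases}\frac94M+\frac98,&M\le-\frac12,\\[2pt] \frac12+\frac14M-\frac32M^2,&|M|\le\frac12,\\[2pt] \frac14M+\frac18,&M\ge\frac12.\end{cases}
$$

The two-player HJB system has the global smooth solution $u^1=u^2=\frac12(T-s)$. Along it, the derivative of the system with respect to $(u^1_{yy},u^2_{yy})$ has diagonal entries $\frac54$ and off-diagonal entries $-1$. This matrix is positive definite, so the local existence and uniqueness theorem of [23] applies.

Nevertheless $G^+(0)=\frac12$ and $G^-(0)=\frac14$. By Theorem 3, the costs of pure Markov perfect equilibria started at time $0$ are dense in $[T/4,T/2]$, for every $T>0$. The players can cooperate on a finite horizon without any memory, by switching rapidly between calm and volatile regions. Rapid switching also improves on the symmetric equilibrium in the bandit game of Keller, Rady and Cripps [*Econometrica* 73 (2005)].

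### 4.2 A Single Present-Biased Agent

Take $d=m=1$, $A=[0,1]$, $b=0$, $a=\frac14+\alpha$, $h=\frac12(1-\alpha)^2+f(y)$ and $h_0=2h$. Then $G=G_*(M)+f(y)$, where $G_*$ is Lipschitz and

$$
G_*(M)=\tfrac54M-\tfrac38M^2\qquad\text{for }0\le M\le2 .
$$

Choose $g=2\sin y$ and $f=-G_*(g'')$. Then $V=g$ is a classical solution. Since $G_*$ decreases on $(\frac53,2)$, we have $G^-<G^+$ along $V$ on an open set. So there are infinitely many equilibrium value functions. The uniqueness results of [14, 24] therefore do not extend to a general present-biased agent who controls volatility.

## 5. Conclusions

Symmetric SDGs with additive, uniformly elliptic controlled diffusion have exact equilibria on every horizon. When the static Nash payoff is single-valued and uniformly continuous, two monotone equations determine the range of the Sobolev equilibrium values and decide uniqueness.

Smooth dependence on the initial time remains open in this generality. It couples (1) to linear equations whose coefficients depend on the oscillations that we construct. Asymmetric games lead to systems, to which our use of the maximum principle does not apply.

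## References

1. S. Armstrong, L. Silvestre, C. Smart, Partial regularity of solutions of fully nonlinear, uniformly elliptic equations, *Comm. Pure Appl. Math.* 65 (2012).
2. A. Bensoussan, J. Frehse, Stochastic games for $N$ players, *J. Optim. Theory Appl.* 105 (2000).
3. T. Björk, M. Khapko, A. Murgoci, On time-inconsistent stochastic control in continuous time, *Finance Stoch.* 21 (2017).
4. P. Bolton, C. Harris, Strategic experimentation, *Econometrica* 67 (1999).
5. V. Borkar, M. Ghosh, Stochastic differential games: occupation measure based approach, *J. Optim. Theory Appl.* 73 (1992).
6. R. Buckdahn, P. Cardaliaguet, C. Rainer, Nash equilibrium payoffs for nonzero-sum stochastic differential games, *SIAM J. Control Optim.* 43 (2004).
7. M. Crandall, M. Kocan, A. Święch, $L^p$-theory for fully nonlinear uniformly parabolic equations, *Comm. PDE* 25 (2000).
8. B. Dacorogna, P. Marcellini, *Implicit Partial Differential Equations*, Birkhäuser, 1999.
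9. H. Dong, N. Krylov, X. Li, On fully nonlinear elliptic and parabolic equations with VMO coefficients in domains, *St. Petersburg Math. J.* 24 (2013).
10. A. Friedman, Stochastic differential games, *J. Differential Equations* 11 (1972).
11. I. Glicksberg, A further generalization of the Kakutani fixed point theorem, *Proc. Amer. Math. Soc.* 3 (1952).
12. S. Hamadène, R. Mu, Existence of Nash equilibrium points for Markovian nonzero-sum stochastic differential games with unbounded coefficients, arXiv:1308.5882.
13. C. Harris, Generalized solutions of stochastic differential games in one dimension, discussion paper, 1993.
14. C. Harris, D. Laibson, Instantaneous gratification, *Quart. J. Econ.* 128 (2013).
15. F. R. Harvey, H. B. Lawson, A generalization of PDEs from a Krylov point of view, *Adv. Math.* 372 (2020).
16. K. Höllig, Existence of infinitely many solutions for a forward backward heat equation, *Trans. Amer. Math. Soc.* 278 (1983).
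17. S. Kim, B. Yan, Convex integration and infinitely many weak solutions to the Perona–Malik equation in all dimensions, *SIAM J. Math. Anal.* 47 (2015).
18. B. Kirchheim, *Rigidity and Geometry of Microstructures*, MPI Leipzig lecture notes, 2003.
19. N. Krylov, On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes, *Math. USSR Izv.* 7 (1973).
20. N. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
21. N. Krylov, *Sobolev and Viscosity Solutions for Fully Nonlinear Elliptic and Parabolic Equations*, AMS, 2018.
22. N. Krylov, M. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, *Math. USSR Izv.* 16 (1981).
23. Q. Lei, C. S. Pun, Nonlocality, nonlinearity, and time inconsistency in stochastic differential games, *Math. Finance* 34 (2024); arXiv:2112.14409.
24. Q. Lü, B. Ma, H. Wang, Global well-posedness of fully nonlinear equilibrium HJB equations, arXiv:2612.24784.
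25. Y. Levy, A. McLennan, Corrigendum to "Discounted stochastic games with no stationary Nash equilibrium: two examples", *Econometrica* 83 (2015).
26. O. Savin, Small perturbation solutions for elliptic equations, *Comm. PDE* 32 (2007).
27. K. Tso, On an Aleksandrov–Bakel'man type maximum principle for second-order parabolic equations, *Comm. PDE* 10 (1985).
28. L. Wang, On the regularity theory of fully nonlinear parabolic equations I, *Comm. Pure Appl. Math.* 45 (1992).
29. Y. Wang, Small perturbation solutions for parabolic equations, *Indiana Univ. Math. J.* 62 (2013).
30. J. Yong, Time-inconsistent optimal control problems and the equilibrium HJB equation, *Math. Control Relat. Fields* 2 (2012).

## Appendix A. Proofs of Statements

### Proof of Proposition 1

We use three results from [20, Chapter 2]. First, equation (2) has weak solutions under Borel Markov strategies. Second, under arbitrary controls the occupation measure satisfies Krylov's $L^{d+1}$ estimate. Third, Itô's formula holds for functions in $W^{1,2}_{d+1,\rm loc}$.

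Let $\tau$ be the exit time from $B_1(y)$, so that $\mathbb P(\tau<s+\varepsilon)=o(\varepsilon)$. Krylov's estimate, parabolic scaling and Gaussian tail bounds show that for $f\in L^{d+1}_{\rm loc}$,

$$
\varepsilon^{-1}\,\mathbb E\int_s^{(s+\varepsilon)\wedge\tau}|f(r,X_r)-f(s,y)|\,dr\to0 \tag{4}
$$

at every parabolic $L^{d+1}$ Lebesgue point $(s,y)$. The convergence is uniform over all controls and weak solutions.

Suppose $jV\in K_{\rm game}$ almost everywhere. The Nash points realizing the equality in $K_{\rm game}$ form a compact-valued correspondence with closed graph. Choose a Borel selection $\bar\alpha$ along $jV$, arbitrary on the exceptional null set. Let $\kappa$ be the bounded function $h_0-h$ evaluated at the profile $(\bar\alpha,\dots,\bar\alpha)$. Almost everywhere,

$$
V_s+\mathcal H(\bar\alpha,\bar\alpha)=0,\qquad V_s+\mathcal H_0(\alpha',\bar\alpha)\ge\kappa\quad\text{for all }\alpha'\in A,
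$$

with equality for $\alpha'=\bar\alpha$. Itô's formula and localization give (a). They also give

$$
J_\varepsilon\ge V(s,y)+\mathbb E\int_s^{s+\varepsilon}\kappa(r,X_r)\,dr,
$$

with equality when nobody deviates. Now (4) gives (b). If $h_0=h$, then $\kappa=0$, and taking $\varepsilon=T-s$ proves Markov perfection.

Conversely, let $\bar\alpha$ be a TC-NE with value $V\in\mathcal W$. By (a) and conditioning, the cost incurred after $s+\varepsilon$ has mean $\mathbb E\,V(s+\varepsilon,X_{s+\varepsilon})$. Apply Itô's formula on $[s,(s+\varepsilon)\wedge\tau]$, divide by $\varepsilon$, and use (4). Then (a) gives $V_s+\mathcal H(\bar\alpha,\bar\alpha)=0$ almost everywhere. Condition (b), applied to constant deviations from a countable dense subset of $A$, gives $\bar\alpha\in N$ almost everywhere. ∎

### Proof of Proposition 2

Let $\mathcal C$ be the closed convex hull of $\mathcal B$ under locally uniform convergence. By (F1), it is compact and metrizable.

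For $n\ge1$, let $C_n^+$ be the set of pairs $(u,X)$, with $u\in\mathcal C$, $X=(s,y)$ and $s\le T-2n^{-2}$, for which some paraboloid $P$ satisfies

$$
P(X)=u(X),\quad P\ge u\text{ on }Q_{1/n}(X),\quad |DP(X)|+|\Xi P|\le n,\quad \mathcal F(u(X),jP(X))\le-\tfrac1n .
$$

Define $C_n^-$ in the same way, with $P\le u$ and $\mathcal F\ge\frac1n$. Both sets are closed.

They are also disjoint. Indeed, if $P\ge u\ge P'$ on $Q_{1/n}(X)$ with equality at $X$, then $DP(X)=DP'(X)$ and $\Xi P\ge\Xi P'$. The two inequalities for $\mathcal F$ would then contradict monotonicity.

By Urysohn's lemma, there is a continuous function $\theta_n(u,X)\in[-2,2]$ equal to $\pm2$ on $C_n^\pm$. By (F1), the map $u\mapsto S(\theta_n(u,\cdot))$ is continuous from $\mathcal C$ to itself. The Schauder–Tychonoff theorem gives a fixed point $u_n\in\mathcal B$.

Suppose $(u_n,X)\in C_n^+$, with paraboloid $P$. Since $u_n$ is a viscosity solution of $\mathcal L=\theta_n\Theta$, we get $\mathcal L(jP(X))\ge2\Theta>\Theta$. Hence $\mathcal F\ge0$ at that jet, a contradiction. Similarly, $(u_n,X)\notin C_n^-$ for all $X$.

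Along a subsequence, $u_n\to u\in\mathcal W$ locally uniformly. Suppose that $P$ touches $u$ from above at $X=(s,y)$ with $\mathcal F<0$. Add $\varepsilon(|y'-y|^2+s'-s)$ to $P$, with $\varepsilon$ so small that $\mathcal F<0$ persists. Vertical translates of this paraboloid touch $u_n$ from above at points $X_n\to X$, on cylinders of a fixed size. Thus $(u_n,X_n)\in C_n^+$ for large $n$, which is impossible. Touching from below is handled in the same way. ∎

### Proof of Lemma 1

Put $\eta(E)=\exp(-\operatorname{tr}E^{-1})$ for $E>0$, and $\eta(E)=0$ otherwise. This function is smooth, has bounded derivatives of every order, and satisfies $D\eta=\eta E^{-2}>0$ on $\{E>0\}$.

The set $\mathcal V^+$ is open and stable under increasing $\Xi$. So for $(z_1,\Xi_1)\in\mathcal V^+$, we can choose $\varepsilon>0$ and a bump function $\chi\ge0$ with $\chi(z_1)>0$ such that

$$
\psi(z,\Xi)=\chi(z)\,\eta(\Xi-\Xi_1+\varepsilon\mathbf 1)
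$$

vanishes outside $\mathcal V^+$. Countably many of the sets $\{\psi>0\}$ cover $\mathcal V^+$. Let $\Psi^+$ be the sum of the corresponding functions, with positive weights small enough for convergence in $C^\infty$. The construction of $\Psi^-$ is symmetric. ∎

### Proof of Lemma 2

Let $X_0$ be a point, with $0<s_0<T$, at which $u$ has a Taylor paraboloid $P_0$, the equation holds, and the jet lies in $\mathcal O$. Put $\Xi_0=\Xi P_0$ and

$$
F(X,\Xi)=\mathcal F_\vartheta\big(u(X),X,Du(X),\Xi\big),\qquad \Gamma(X)=\{\Xi:F(X,\Xi)=0\}.
$$

Then $\Xi u(X)\in\Gamma(X)$ almost everywhere. There is $\delta>0$ such that, for $X$ near $X_0$ and $|\Xi-\Xi_0|\le3\delta$, we have $c_1\mathbf 1\le D_\Xi F\le C_1\mathbf 1$ with $c_1>0$. On this set $F$ is smooth in $\Xi$ and $\frac12$-Hölder in $X$. All points below are taken near $X_0$.

**Step 1: uniform ellipticity relative to nearby solutions.** We claim that there is $c\in(0,1)$ with the following property. If $\Xi_1,\Xi\in\Gamma(X)$ and $|\Xi_1-\Xi_0|\le\delta$, then $E=\Xi-\Xi_1$ has an eigenvalue $\ge c|E|$ and an eigenvalue $\le-c|E|$.

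Suppose that $E\ne0$ and $E\ge-c|E|\mathbf 1$. Then its positive part satisfies $|E^+|=|E|$. By ellipticity of $B$, for small $c$ the values of $\mathcal L$ at the two jets differ by at least $c_2|E|$. Both jets lie in the strip, so $|E|\le R$ for a constant $R\ge\delta$ independent of small $c$.

Put $t=\delta/R$. Then $\Xi\ge\Xi_1+tE^+-c|E|\mathbf 1$, and the right side is within $3\delta$ of $\Xi_0$ if $cR\le\delta$. By monotonicity,

$$
0=F(X,\Xi)\ge\big(c_1t-C_1(d+1)c\big)|E|.
$$

This is false for small $c$. The other sign is symmetric.

Consequently, writing $E=(q,M)$, we have $q+\mathsf A:M=0$ for some $\mathsf A$ with fixed ellipticity bounds. To see this, add to $\mathbf 1$ a bounded multiple of the positive or negative spectral projection of $E$ so that the sum annihilates $E$, and normalize its first entry.

**Step 2: improvement of flatness.** We claim that there are $\rho\le\frac1{16}$, $\varepsilon_0>0$ and $C$ with the following property. Let $\varepsilon\le\varepsilon_0$ and $r\le\varepsilon^4$. Let $P$ be a paraboloid with

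$$
\Xi P\in\Gamma(X),\qquad |\Xi P-\Xi_0|\le\tfrac\delta2,\qquad |u-P|\le\varepsilon r^2\text{ on }Q_r(X).
$$

Then some paraboloid $P'$ satisfies

$$
\Xi P'\in\Gamma(X),\qquad |\Xi P'-\Xi P|\le C\varepsilon,\qquad |u-P'|\le\tfrac\varepsilon2(\rho r)^2\text{ on }Q_{\rho r}(X).
$$

Consider a sequence of such configurations with $\varepsilon\to0$, and set

$$
\zeta(s,y)=\frac{(u-P)\big(X+(r^2s,ry)\big)}{\varepsilon r^2}.
$$

For $X'\in Q_r(X)$, the set $\Gamma(X')$ contains $\Xi P+(\sigma,0)$ with $|\sigma|\le Cr^{1/2}\le C\varepsilon^2$. Step 1 gives $\zeta_s+\mathsf A:D^2\zeta=O(\varepsilon)$ almost everywhere. Since $|\zeta|\le1$, (F4) gives a subsequence converging uniformly on $Q_{1/2}$ to some $\zeta_\infty$. We may assume that $D_\Xi F(X,\Xi P)$ converges to a matrix $\mathsf W$.

If a paraboloid $\varphi$ touches $\zeta$ from above, the viscosity inequality for $u$ reads $F(X',\Xi P+\varepsilon\,\Xi\varphi)\ge0$. We expand this, divide by $\varepsilon$, and use $F(X',\Xi P)=O(\varepsilon^2)$. Doing the same from below shows that $\zeta_\infty$ is a viscosity solution of $\mathsf W:\Xi\zeta_\infty=0$.

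This equation has constant coefficients and fixed ellipticity bounds. So the Taylor paraboloid $P_\infty$ of $\zeta_\infty$ at the origin has bounded coefficients and satisfies $\mathsf W:\Xi P_\infty=0$. Moreover, $|\zeta_\infty-P_\infty|\le C\rho^3\le\rho^2/8$ on $Q_\rho$, for a fixed small $\rho$.

Scale $P_\infty$ back and add it to $P$. Changing the time coefficient by $o(\varepsilon)$ puts the result in $\Gamma(X)$. This gives $P'$ far along the subsequence, and the claim follows by contradiction.

**Step 3: iteration.** Fix a small $\varepsilon$. Choose $r\le\varepsilon^4$ so small that $|u-P_0|\le\varepsilon r^2/2$ on $Q_r(X)$ for all $X$ within parabolic distance $r$ of $X_0$. For each such $X$, change the time coefficient of $P_0$ by $O(\varepsilon^2)$ so that it lies in $\Gamma(X)$, keeping its value at $X$.

Apply Step 2 repeatedly with $\varepsilon_k=2^{-k}\varepsilon$ and $r_k=\rho^kr$. This is allowed because $r_k\le\varepsilon_k^4$. We obtain paraboloids $P_k$ with

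$$
|\Xi P_k-\Xi_0|\le C\varepsilon,\qquad |u-P_k|\le\varepsilon_kr_k^2\text{ on }Q_{r_k}(X).
$$

If $u$ has a Taylor expansion at $X$, then $\Xi P_k\to\Xi u(X)$. Thus $|\Xi u-\Xi_0|\le C\varepsilon$ almost everywhere near $X_0$. Since $Du$ is continuous, the lemma follows. ∎

### Proof of Proposition 3

Call $E$ a *pure direction* if $E=(1,0)$, or if $E=(0,e\otimes e)$ with $|e|=1$.

**Step 1: one oscillation.** Let $E$ be pure, let $\mu_\pm>0$ and $\eta>0$, and let $Q$ be a bounded open set. We claim that there is $\varphi\in C_c^\infty(Q)$ such that:

- $|\varphi|+|D\varphi|\le\eta$;
- $\Xi\varphi$ stays within $\eta$ of the segment $[-\mu_-E,\mu_+E]$;
- $\Xi\varphi$ equals one of the two endpoints on an open set of measure at least $(1-\eta)|Q|$.

Take a smooth periodic $f$ of mean zero, with values in $[-\mu_-,\mu_+]$, equal to an endpoint on most of each period. Let $f_1,f_2$ be periodic with $f_1'=f$ and $f_2''=f$. Take $\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ on most of $Q$. According to the type of $E$, set

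$$
\varphi=n^{-1}\chi f_1(ns)\qquad\text{or}\qquad\varphi=n^{-2}\chi f_2(n\,e\cdot y).
$$

Then $\Xi\varphi=\chi fE+O(1/n)$, and $\Xi\varphi=fE$ in the interior of $\{\chi=1\}$. A large $n$ proves the claim.

**Step 2: reaching $K$ from inside $\mathcal O$.** Let $(z,\Xi)\in\mathcal O$ and $\varepsilon>0$. We claim that there is a compact set $\mathcal T\subset\mathcal O$ with the following property. For every cube $Q$ and every $\eta>0$, some $\varphi\in C_c^\infty(Q)$ satisfies $|\varphi|+|D\varphi|\le\eta$, and $(z,\Xi+\Xi\varphi)$ is within $\eta$ of $\mathcal T$ everywhere and within $\varepsilon$ of $K$ outside a set of measure $\varepsilon|Q|$.

If $(z,\Xi)\in K$, take $\varphi=0$. Otherwise, by symmetry, assume $(z,\Xi)\in\mathcal U^+$. We hold $z$ fixed and omit it.

Since $\Xi\in\mathcal V^-$, there is $\Xi^*\ge\Xi$ in $\mathcal U^-$. By diagonalization, $\Xi^*-\Xi$ is a sum of at most $d+1$ positive multiples of pure directions. Follow the resulting polygonal path from $\Xi$ toward $\Xi^*$, and stop at its first point in $K$. Let $\Xi=\Xi^0,\Xi^1,\dots,\Xi^k$ be the vertices of the stopped path, so that $\Xi^k\in K$.

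For $i<k$, prolong the edge $[\Xi^i,\Xi^{i+1}]$ backward beyond $\Xi^i$ until it first meets $K$. It does meet $K$, because $\mathcal L\to-\infty$ along that ray.

Every point of these prolonged segments is $\le\Xi^*$, so it lies in $\mathcal V^-$. Apart from the $k+1$ ends in $K$, every point also lies in $\mathcal U^+$, and hence in $\mathcal O$. Shorten each of these ends by a small positive amount less than $\varepsilon$. The union $\mathcal T$ of the shortened segments is a compact subset of $\mathcal O$, and $\Xi^i$ is interior to the $i$-th segment.

Apply Step 1 along the segment through $\Xi^0$. On the open set where the value is now exactly $\Xi^1$, apply it along the segment through $\Xi^1$, and so on. After $k$ applications, with small enough tolerances, the claim follows.

**Step 3: approximate solutions are dense.** Let $\Omega$ be the largest open subset of $(0,T)\times\mathbb R^d$ in which $ju\in\mathcal O$ almost everywhere. By Lemma 2, $\Omega$ contains almost every point where $ju\in\mathcal O$. Therefore $ju\in K$ almost everywhere outside $\Omega$. Define

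$$
\mathcal X_0=\{u+\varphi:\ \varphi\in C_c^\infty(\Omega),\ \ j(u+\varphi)\in\mathcal O\text{ a.e. in }\Omega\},
$$

$$
\mathcal D(V)=\int\min\{1,\operatorname{dist}(jV,K)\}\,d\mathfrak m,\qquad d\mathfrak m=e^{-|y|}\,ds\,dy .
$$

Let $V\in\mathcal X_0$ and $\varepsilon>0$. At almost every $X_0\in\Omega$, the jet $jV$ is essentially continuous, with value in $\mathcal O$. Take $\mathcal T$ from Step 2 for that value. Choose $\eta\le\varepsilon$ so small that a $C\eta$-neighborhood of $\mathcal T$ lies in $\mathcal O$, where $C$ accounts for the errors below.

On every sufficiently small cube centered at $X_0$, the jet $jV$ is almost everywhere within $\eta$ of $jV(X_0)$. Adding the function from Step 2 on such a cube keeps the jets in $\mathcal O$. It also brings them within $C\varepsilon$ of $K$ outside a fraction $\varepsilon$ of the cube.

By Vitali's covering theorem, finitely many disjoint such cubes cover $\Omega$ up to a set of $\mathfrak m$-measure $\varepsilon$. We obtain $V'\in\mathcal X_0$ with

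$$
\|V'-V\|_\infty\le\varepsilon,\qquad \mathcal D(V')\le C\varepsilon, \tag{5}
$$

where $C$ depends only on $d$ and $T$.

**Step 4: exact solutions are dense.** Let $\mathcal X$ be the closure of $\mathcal X_0$ in the supremum norm. It is complete and contains $u$. The jets of elements of $\mathcal X_0$ lie in the strip, so $\mathcal X_0\subset\mathcal B$ and $\mathcal X\subset\mathcal W$.

Give the jets the metric of convergence in $\mathfrak m$-measure. The map $V\mapsto jV$ on $\mathcal X$ is a pointwise limit of continuous maps, obtained by mollifying $V$ away from $s=0$ and $s=T$. By Baire's theorem, its points of continuity are dense in $\mathcal X$.

Let $V$ be such a point. By (5), there are $V_k\in\mathcal X_0$ with $V_k\to V$ and $\mathcal D(V_k)\to0$. Continuity gives $jV_k\to jV$ in measure, so $\mathcal D(V)=0$. Since $K$ is closed, $jV\in K$ almost everywhere. ∎

### Proof of Theorem 2

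The envelopes $G^\pm$ are nondecreasing in $M$ and satisfy $|G^\pm-B|\le\Theta$. They inherit a modulus of continuity $\omega$ in $(p,M)$ from $G$. They are also continuous in all variables, because the extrema defining them are attained on locally bounded sets of matrices. For $K=\{q+G=0\}$ we have

$$
\mathcal V^+=\{q+G^+>0\},\qquad \mathcal V^-=\{q+G^-<0\}.
$$

**Comparison.** Let $F$ be a convex combination of $G^+$ and $G^-$. Suppose that $u,v\in\mathcal W$ and

$$
u_s+F(s,y,Du,D^2u)\ge v_s+F(s,y,Dv,D^2v)\quad\text{a.e. on }\{u>v\}.
$$

We claim that $u\le v$. Otherwise, for some small $\eta>0$ and all small $\varepsilon>0$, the function

$$
u-v-\eta(T-s)-\varepsilon\sqrt{1+|y|^2}
$$

has a positive maximum at a time less than $T$. By (F3), there is a set of positive measure in $\{u>v\}$ on which $(u-v)_s\le-\eta+\varepsilon$, $|Du-Dv|\le C\varepsilon$ and $D^2u\le D^2v+C\varepsilon I$. Hence $0\le-\eta+\varepsilon+\omega(C\varepsilon)$, which is false for small $\varepsilon$.

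**Proof of (1).** Clearly $\mathcal E\subset\mathcal R\subset\mathcal B$. The two inequalities defining $\mathcal R$ are equivalent to viscosity inequalities, so $\mathcal R$ is closed.

Let $\psi\in\mathcal R$, and choose smooth $\psi_n\to\psi$ locally uniformly. Let $u_n\in\mathcal W$ solve $\mathcal F_{\vartheta_n}=0$, where

$$
\vartheta_n(s,y,v)=n\big(\psi_n(s,y)-v\big).
$$

These solutions exist by Proposition 2, and their jets lie in the strip. Along a subsequence, $u_n\to u\in\mathcal W$ locally uniformly.

On $\{u<\psi\}$ we have $\vartheta_n(s,y,u_n)\to+\infty$ locally uniformly. A paraboloid touching $u_n$ from below satisfies $\Psi^+\le e^{-2\vartheta_n}\Psi^-$. Passing to the limit as in Proposition 2, every paraboloid touching $u$ from below in $\{u<\psi\}$ satisfies $\Psi^+=0$. This means $q+G^+\le0$.

Thus $u_s+G^+\le0$ almost everywhere on $\{u<\psi\}$, while $\psi_s+G^+\ge0$. Comparison gives $\psi\le u$. The same argument with $G^-$ gives $u\le\psi$. So $u_n\to\psi$. By Proposition 3, each $u_n$ lies in the closure of $\mathcal E$, and therefore so does $\psi$.

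**Proof of (2).** For $\tau\in[0,1]$, Proposition 2 and comparison give a unique solution $V^{(\tau)}\in\mathcal W$ of

$$
V_s+\tau G^++(1-\tau)G^-=0 .
$$

It lies in $\mathcal R$, and $V^{(0)}=V^-$, $V^{(1)}=V^+$. By compactness, stability of viscosity solutions and uniqueness, it depends continuously on $\tau$. Comparison also gives $V^-\le V\le V^+$ for every $V\in\mathcal R$. Hence $\{V(X):V\in\mathcal R\}=[V^-(X),V^+(X)]$, and (1) completes the proof.

**Proof of (3).** Suppose $G^-=G^+$ almost everywhere along $V\in\mathcal E$. Since $G^-\le G\le G^+$, the function $V$ solves both envelope equations. Thus $V^-=V^+$ and $\mathcal E=\{V\}$.

If $G^-<G^+$ along $V$ on a set of positive measure, then $V$ cannot equal both $V^-$ and $V^+$. Hence $V^-\ne V^+$, and (2) shows that $\mathcal E$ is infinite. ∎

### Proof of Lemma 3

The correspondence $N$ has closed graph and $A$ is compact, so $K_{\rm game}$ is closed.

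Let $\alpha\in N(z,M)$. Comparing $\alpha$ with a deviation that attains $B$, and using additivity, we get

$$
0\le\hat a(s,y,\alpha):M-B(s,y,M)\le2m\big(\|b\|_\infty|p|+\|h_0\|_\infty\big).
$$

Therefore, for a suitable $C_0$,

$$
|\mathcal H(z,M;\alpha,\alpha)-B(s,y,M)|\le\Theta\qquad\text{for all }\alpha\in N(z,M). \tag{6}
$$

In particular, $K_{\rm game}$ lies in the strip.

Let $\tau\mapsto(z_\tau,q_\tau,M_\tau)$, $0\le\tau\le1$, be a path from $\{\mathcal L>\Theta\}$ to $\{\mathcal L<-\Theta\}$. Put

$$
f(\tau,\alpha)=q_\tau+\mathcal H(z_\tau,M_\tau;\alpha,\alpha),
$$

and let $\pi$ be the projection of $\mathbb R$ onto $[0,1]$. The correspondence

$$
(\tau,\alpha)\mapsto\{\pi(\tau+f(\tau,\alpha))\}\times\operatorname*{argmin}_{\alpha'}\mathcal H_0(z_\tau,M_\tau;\alpha',\alpha)
$$

on $[0,1]\times A$ has closed graph and nonempty convex values. By the Fan–Glicksberg theorem [11], it has a fixed point $(\tau,\alpha)$, and then $\alpha\in N(z_\tau,M_\tau)$.

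By (6), $\tau=0$ would give $f>0$, and $\tau=1$ would give $f<0$. Neither is possible at a fixed point. So $0<\tau<1$ and $f(\tau,\alpha)=0$. Thus the path meets $K_{\rm game}$. ∎

### Proof of Theorem 3

Part (1) follows from Lemma 3, Theorem 1 and Proposition 1.

In part (2), the function $G$ is locally bounded and has closed graph, so it is continuous. By (6), it satisfies $|G-B|\le\Theta$. Proposition 1 identifies the equilibrium values in $\mathcal W$ with $\mathcal E$, and Theorem 2 applies. ∎

### Proof of Theorem 4

We argue backward in $k$. Suppose that $\bar\alpha$ and the Markov family have been constructed on $[t_{k+1},T]$. Put

$$
\tilde g_k(y)=\mathbb E^{t_{k+1},y}\Big[\int_{t_{k+1}}^Th^k\,dr+g^k(X_T)\Big].
$$

This function is bounded and uniformly continuous. For $k=n-1$ it equals $g^k$. For smaller $k$, it is Hölder continuous by the Krylov–Safonov estimate for strong Markov diffusions with measurable coefficients [22], applied on $[t_{k+1},t_{k+2}]$.

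Apply Theorem 3(1) on $[t_k,t_{k+1}]$, with running cost $h^k$ and terminal cost $\tilde g_k$. This gives a Markov perfect strategy on that interval. Select a strong Markov family of weak solutions for it [19], and concatenate this family with the later one.

A deviation on $[s,t_{k+1})$, followed by the selected family, has total cost

$$
\mathbb E\Big[\int_s^{t_{k+1}}h^k\,dr+\tilde g_k(X_{t_{k+1}})\Big].
$$

By Markov perfection, this is at least the cost of following $\bar\alpha$. ∎
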